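\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Adaptive Covering Codes and\\ Deterministic Prediction with Expert Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In a covering code, every $y\in\{0,1\}^n$ is within distance $k$ of some codeword. In an \emph{adaptive} covering code, each bit of a codeword may depend on the preceding bits of $y$. The smallest size of such a code is also the smallest number of experts with which an adversary can force a deterministic learner into $n$ mistakes, while the best expert makes at most $k$.

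Counting shows that the size is at least the sphere bound $S=2^n/\binom{n}{\le k}$. When $k$ is a constant fraction of $n$, the best previous construction, due to Cooper and Ellis, exceeds $S$ by a factor of order $\sqrt{\log\log n}$. We determine the optimal size up to an absolute constant factor for all $k<n/2$: it is $\Theta(S+\log(n-2k))$. As a consequence, the Binomial Weights algorithm for $N$ experts is optimal within $O(1+\sqrt{k/\log N})$ mistakes once $N\ge(\frac12+\delta)\log_2k$, whereas for $N\le\frac12\log_2k$ the optimal mistake bound is $2k+\Theta(2^N)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the task of predicting bits with expert advice~\cite{LW94}. In each round, $N$ experts recommend a bit each, a learner makes a guess, and the true bit is revealed. The learner is promised only that some expert will be wrong at most $k$ times. Let $M(N,k)$ be the best mistake bound that a deterministic learner can guarantee.

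Two experts who always disagree already force $2k+1$ mistakes, so the quantity of interest is the excess $M(N,k)-2k$. The classical upper bound comes from the Binomial Weights algorithm of Cesa-Bianchi, Freund, Helmbold and Warmuth~\cite{CFHW96}, which makes at most
\[
D(N,k):=\max\{n: S(n,k)\le N\}\quad\text{mistakes, where}\quad S(n,k):=\frac{2^n}{\sum_{i\le k}\binom ni}.
\]
For $N\ge3$ and $k\ge1$, this is $2k+\Theta(\sqrt{k\log N}+\log N)$.

Lower bounds on $M(N,k)$ are constructions of covering codes. An adversary who contradicts the learner $n$ times in a row needs one expert to be within distance $k$ of the resulting string, whichever string that is. Since the experts see the past, the code may be \emph{adaptive}. Let $K(n,k)$ be the smallest size of an adaptive covering code of length $n$ and radius $k$. The sphere bound says that $K(n,k)\ge S(n,k)$.

How far from the truth is the sphere bound? Ordinary covering codes give $K\le O(n)\cdot S$, which is the bound used in~\cite{CFHW96}. It says nothing about the learner unless $N$ is at least of order $k$. For constant $k$, the sphere bound is tight up to an additive constant~\cite{EPY05}. For $k=\lfloor fn\rfloor$ with $0<f<\frac12$ fixed, Cooper and Ellis~\cite{CE10} proved that
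\[
K(n,k)\le O\!\left(\frac{\sqrt{\log\log n}}{1-2f}\right)\cdot S(n,k).
\]
As far as we know, this has remained the best bound, leaving open whether $K/S$ is bounded for even one such $f$. In this paper, we show that it is bounded by a constant independent of $f$, and we find the order of $K(n,k)$ at every radius.

\subsection{Results And Further Discussion}

Our main result is that only one obstruction to covering exists besides the sphere bound, and it is logarithmic.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $0\le k<n/2$,
\[
\max\{S(n,k),\;1+\log_2(n-2k)\}\;\le\;K(n,k)\;\le\;C\cdot S(n,k)+\log_2(n-2k).
\]
In particular, $K(n,k)=\Theta\big(S(n,k)+\log(n-2k)\big)$.
\end{theorem}

The lower bound consists of two known arguments, and our contribution is the construction. If $n\ge3$ and $n-2k\ge\sqrt{2n\ln\ln n}$, then $S(n,k)\ge\ln n$, so the theorem gives $K=O(S)$. This removes both the factor $\sqrt{\log\log n}$ and the factor $1/(1-2f)$ from the bound of~\cite{CE10}. At the other extreme, if $n-2k=O(\sqrt n)$, the theorem determines $K$ up to an additive constant.

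For the learner, the two terms produce a threshold at $\frac12\log_2k$ experts.

\begin{theorem}\label{thm:experts}
Let $N\ge2$, $k\ge1$ and $\delta>0$.
\begin{enumerate}
\item If $N\le\frac12\log_2k$, then $M(N,k)=2k+\Theta(2^N)$.
\item If $N\ge(\frac12+\delta)\log_2k$, then
$D(N,k)-O_\delta\big(1+\sqrt{k/\log N}\big)\le M(N,k)\le D(N,k)$.
\end{enumerate}
\end{theorem}

Above the threshold, Binomial Weights therefore has the optimal excess up to a factor $1+O_\delta(1/\log N)$. Whenever $k=O(\log N)$, it is optimal up to an additive constant. Below the threshold, the optimal excess can be far smaller than $D(N,k)-2k$. We obtain the same threshold for online discrepancy in Corollary~\ref{cor:disc}.

Our approach starts from the coin game that Gupta and Zhang~\cite{GZ24} used to list decode feedback codes. They follow the Spencer--Winkler strategy~\cite{SW92} of sorting the coins and splitting them alternately. They then run a potential argument on \emph{derived coins}, whose positions are weighted sums of the positions of several real coins. In their impossibility proof, they also set a leading coin aside and continue the game on the others.

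We apply the alternating split to the opposite objective of keeping a coin on the board, and the other two devices have analogues in our proof. An alternating split preserves our potential up to an error in each round, and these errors add up to too much. The new step is to cancel them, using derived coins as \emph{counterweights}. A large error can only be caused by a coin that is close to winning, and we show that such a coin is cheap to set aside as a counterweight for the rest of the game.

Two questions remain. We do not know the best value of $C$, and we have not tried to optimize it. Also, Theorem~\ref{thm:experts} leaves out the window just above the threshold, where $N=(\frac12+o(1))\log_2k$. There we only locate the excess between $\Omega(\sqrt k)$ and $O(\sqrt{k\log\log k})$.

\subsection{Related Works}

\subsubsection{Liar Games and Feedback Codes}

Error-correcting codes with feedback~\cite{Ber64} correspond to the R\'enyi--Ulam game, in which the questioner wants at most one candidate to survive. The version in which at least one must survive is called the \emph{pathological liar game}~\cite{EY04,EPY05}, and it is equivalent to adaptive covering. The construction of~\cite{CE10} is based on the ``liar machine,'' which is the alternating split of~\cite{SW92}, and on bounding its deviation from a random walk. The weight that we assign to a coin is a variant of Berlekamp's volume function~\cite{Ber64}.

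\subsubsection{Prediction with Expert Advice}

Littlestone and Warmuth~\cite{LW94} proved that $M(N,k)\ge2k+\lfloor\log_2N\rfloor$. The work~\cite{CFHW96} showed that Binomial Weights is optimal to leading order, and essentially exactly optimal when $N$ is sufficiently large in terms of $k$. Experts with fractional advice were studied in~\cite{ALW06,MS10}. Our derived coins let a few binary experts imitate a fractional one. For randomized learners, Filmus, Hanneke, Mehalel and Moran~\cite{FHMM23} showed that the optimal bound is $\frac12D(N,k)$ up to lower-order terms.

\subsubsection{Balancing Games}

Our game is a one-sided version of Spencer's balancing game~\cite{Spe77} with vectors in $\{\pm1\}^N$. Spencer~\cite{Spe86} treated the max norm when the number of rounds equals the dimension. With a finite set of vectors and unlimited time, the value is governed by the zonotope that they generate; see B\'ar\'any~\cite{Bar79} and, for the one-sided game, B\'ar\'any and Lim~\cite{BL25}. The exponential dependence on $N$ as $k\to\infty$ goes back to that line of work. Theorem~\ref{thm:experts} shows that it already holds at $k=4^N$.

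\section{Definitions}\label{sec:defs}

We first make the notion of an adaptive code precise.

\begin{definition}[Adaptive Covering Code]
An adaptive covering code of length $n$, radius $k$ and size $N$ consists of maps $c_1,\dots,c_N:\{0,1\}^n\to\{0,1\}^n$ with two properties.
\begin{itemize}
\item The $t$'th bit of $c_i(y)$ depends only on $y_1,\dots,y_{t-1}$.
\item For every $y$, some $c_i(y)$ is within Hamming distance $k$ of $y$.
\end{itemize}
\end{definition}

\paragraph{The Coin Game Reformulation.}
We will work with the coin game of~\cite{SW92,GZ24}, with the players' goals exchanged. It is convenient to track the number of agreements with $y$ minus the number of disagreements, which we call the \emph{height} of a coin.

\begin{definition}[Covering Coin Game]
There are $N$ coins, all starting at height $0$. In each of $n$ rounds, Bob gives every coin a sign, and then Eve chooses $\eps\in\{\pm1\}$. The height of each coin changes by $\eps$ times its sign. Bob wins if some coin finishes at height at least $h:=n-2k$.
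\end{definition}

Bob's signs are the next bits of the codewords, and Eve's choice is the next bit of $y$. Thus $K(n,k)$ is the least number of coins with which Bob can win. The connection to learning is standard~\cite{CFHW96}.

\begin{lemma}\label{lem:equiv}
$M(N,k)=\max\{n:K(n,k)\le N\}$.
\end{lemma}

\begin{proof}
Suppose that Bob wins the $n$-round game. The adversary presents Bob's signs as advice, always declares the learner wrong, and reports the true bit to Bob as Eve's choice. The learner makes $n$ mistakes, and some expert makes at most $k$.

Suppose instead that Eve wins. The learner presents the advice to Eve as Bob's move and guesses the opposite of her choice. The round is kept in the simulated game only if the guess was wrong. After $n$ mistakes every expert would have erred more than $k$ times, so the learner makes fewer than $n$.
\end{proof}

\paragraph{Notation.}
We use the following throughout.
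\begin{itemize}
\item $h=n-2k$, so that $1\le h\le n$ and $h\equiv n\pmod2$.
\item $X_q$ is a sum of $q$ independent uniform signs, and $b_q(j)=\Pr[X_q=j]$.
\item $S=S(n,k)$. Note that $S=1/\Pr[X_n\ge h]\ge2$.
\end{itemize}
We also use the standard two-sided estimate for binomial tails (Hoeffding's inequality and Stirling's formula): for an absolute constant $A$,
\begin{equation}\label{eq:tails}
e^{h^2/(2n)}\le S(n,k)\le e^{A(1+h^2/n)}.
\end{equation}

\section{Lower Bound}\label{sec:lower}

In this section, we recall two strategies for Eve that give the first inequality of Theorem~\ref{thm:main}. The first is the usual volume argument. The second is the alternation strategy for balancing games with finitely many vectors (see~\cite{Bar79}).

\begin{lemma}\label{lem:lower}
If Bob wins with $N$ coins, then $N\ge S$ and $2^{N-1}\ge h$.
\end{lemma}

\begin{proof}
If Eve plays uniformly at random, the final height of each coin is distributed as $X_n$. The expected number of coins that finish at height at least $h$ is then $N/S$, and this must be at least $1$.

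For the second bound, group Bob's possible moves into $2^{N-1}$ classes $\{v,-v\}$. Each time a class occurs, Eve can add either $v$ or $-v$ to the vector of heights, and she alternates between the two. Every class then contributes at most $1$ to the height of any coin.
\end{proof}

\section{Optimal Adaptive Covering Codes}\label{sec:upper}

In this section, we give Bob's strategy and prove the second inequality of Theorem~\ref{thm:main}. Until Section~\ref{sec:conclude}, we assume that $n\le h^2$. The other case will reduce to this one.

\subsection{Bundles of Coins}

A single coin has to move in every round. By averaging several coins, Bob obtains a derived coin that can move by a fraction of a unit or stay in place.

\begin{definition}[Bundle]
For $m\ge1$, a \emph{bundle of order $m$} is a set of $m+1$ coins with coefficients $\frac12,\frac14,\dots,2^{-m},2^{-m}$. Its \emph{height} is the corresponding weighted average of their heights, and its \emph{step} in a round is the weighted average of their signs. A bundle of order $1$ is called a \emph{pair}.
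\end{definition}

The height of a bundle changes by $\eps$ times its step. Every multiple of $2^{-m}$ in $[0,1]$ is a subset sum of the coefficients, so Bob may choose the step to be any multiple of $2^{1-m}$ in $[-1,1]$. In particular, a pair can take the steps $-1,0,1$, and a bundle of order $m$ can approximate any number in $[-1,1]$ to within $2^{-m}$.

\begin{claim}\label{clm:freeze}
If a bundle ever has height at least $h$, then Bob can win.
\end{claim}

\begin{proof}
He gives it step $0$ in all remaining rounds. At the end, one of its coins is at least as high as their weighted average.
\end{proof}

\subsection{Some Useful Inequalities}

Berlekamp's weight for a coin is the probability that a random walk started from it ends at height at least $h$. We instead ask that the walk end in a short window above $h$. This loses only a constant factor at the start of the game, and it makes the weight decay with the distance to the window \emph{uniformly in the number of rounds left}. Let
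\[
L=\max\left\{1,\left\lfloor\frac n{8h}\right\rfloor\right\},\qquad H=h+2(L-1),\qquad T=\{H,H+2,\dots,H+2(L-1)\}.
\]
Since $n\le h^2$, we have $L\le h$. The \emph{distance} of a bundle at height $x$ is $H-x$. For an integer $x$ and $q$ remaining rounds, define the \emph{weight} and, if $q\ge1$, the \emph{slope} by
\[
w_q(x)=\sum_{j\in T-x}b_q(j),\qquad g_q(x)=\sum_{j\in T-x}\frac jq\,b_q(j).
\]
Conditioning on the last step of the walk gives $b_{q-1}(j\mp1)=(1\pm j/q)\,b_q(j)$. Hence
\begin{equation}\label{eq:step}
w_{q-1}(x\pm1)=w_q(x)\pm g_q(x).
\end{equation}

Our first lemma bounds the weight and the slope in terms of the distance alone.

\begin{lemma}\label{lem:decay}
If $\rho=H-x\ge1$, then $w_q(x)\le L/\rho$ for all $q\ge0$, and $0\le g_q(x)\le3L/\rho^2$ for all $q\ge1$.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $I_j=\{-j,-j+2,\dots,j\}$. By symmetry and unimodality, $b_q(i)\ge b_q(j)$ for all $i\in I_j$. Therefore
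\[
1\ge(j+1)\,b_q(j)\qquad\text{and}\qquad q=\mathbb E X_q^2\ge b_q(j)\sum_{i\in I_j}i^2=b_q(j)\cdot\frac{j(j+1)(j+2)}3.
\]
These give $b_q(j)\le1/j$ and $\frac jqb_q(j)\le3/j^2$. Each of the sums defining $w_q(x)$ and $g_q(x)$ has $L$ terms, all with $j\ge\rho$.
\end{proof}

Our second lemma says that the window captures a constant fraction of the tail.

\begin{lemma}\label{lem:window}
For any $1\le h\le n$ of the same parity,
\begin{equation}\label{eq:hazard}
b_n(h)\ge\frac hn\Pr[X_n\ge h].
\end{equation}
If moreover $n\le h^2$, then $w_n(0)\ge\frac1{64S}$.
\end{lemma}

\begin{proof}
For $0\le j\le n$ with $j\equiv n\pmod 2$, we have
\[
\frac{b_n(j+2)}{b_n(j)}=\frac{n-j}{n+j+2}=1-\frac{2(j+1)}{n+j+2}.
\]
This ratio decreases with $j$. Comparing with a geometric series gives
\[
\Pr[X_n\ge h]\le\frac{n+h+2}{2h+2}\,b_n(h)\le\frac nh\,b_n(h),
\]
which is~\eqref{eq:hazard}.

If $n<16h$, then $L=1$ and $T=\{h\}$, so $w_n(0)=b_n(h)\ge\frac1{16S}$.

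Otherwise, $\frac n{16h}\le L\le\frac n{8h}$. For $h\le j<h+4(L-1)$, we have $j+1\le h+\frac n{2h}\le\frac32h$, so the ratio above is at least $1-3h/n$. Every point of $T$ is reached from $h$ in at most $2(L-1)\le\frac n{4h}$ increments of $2$. By Bernoulli's inequality, each such point has probability at least $\frac14b_n(h)$. Thus
\[
w_n(0)\ge\frac L4\,b_n(h)\ge\frac n{64h}\,b_n(h)\ge\frac1{64S}.\qedhere
\]
\end{proof}

\subsection{Bob's Strategy}

Before giving the details, we describe the idea. Most of Bob's bundles are pairs called \emph{runners}, which always take steps $\pm1$. He would like their total weight never to fall, since a runner with positive weight at the end has won. Splitting them alternately nearly achieves this, but it leaves an imbalance as large as the largest slope.

To cancel the imbalance, Bob adds to his potential a term $-\alpha\cdot(\text{distance})$ for some other bundle, and moves that bundle the opposite way. Eve may now lower the weight of the runners, but only by raising this counterweight. She cannot raise it to height $h$ without losing. So a counterweight that starts at distance $\rho$ costs Bob only $\alpha\rho$ for the entire game.

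A runner at distance $\rho$ has slope $O(L/\rho^2)$. Turning it into a counterweight of that strength costs $O(L/\rho)$. Bob does this once per distance scale, when the scale is first reached, and the costs form a geometric series. The older and weaker counterweights stay in use, and they cancel the lower-order digits of the imbalance.

Formally, for integers $j\ge-1$, let
\[
r_j=2^{j/2}L,\qquad\alpha_j=\frac{6L}{r_j^2},
\]
so that $\alpha_{j+1}=\alpha_j/2$. Let $J$ be the least integer $J\ge0$ with $r_J\ge H$. Set $R=\lceil2200S\rceil$ and $m=\max\{1,\lceil\log_2h\rceil\}$.

\begin{tcolorbox}[breakable,colback=black!4,title={Protocol 1: The Counterweight Strategy}]
Bob forms $R$ pairs, which are the runners, and one bundle of order $m$, which is the counterweight of level $J$. He sets $\ell=J$. At all times, there is exactly one counterweight of each level $\ell,\dots,J$.

\smallskip
As soon as any bundle has height at least $h$, Bob wins by Claim~\ref{clm:freeze}. Until then, he plays a round with $q$ rounds remaining as follows.
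\begin{enumerate}
\item \textbf{Split.} He sorts the runners by decreasing slope $g_q$ and gives them the steps $+1,-1,+1,\dots$ in this order. Let $I$ be the sum of step times slope over all runners.
\item \textbf{Cancel.} For $j=\ell,\dots,J$ in turn, he gives the counterweight of level $j$ the available step $s_j$ closest to $-I/\alpha_j$, and replaces $I$ by $I+\alpha_js_j$.
\item \textbf{Promote.} After Eve's move, as long as some runner has distance less than $r_{\ell-1}$, he decreases $\ell$ by $1$ and makes that runner the counterweight of the new level $\ell$.
\end{enumerate}
\end{tcolorbox}

\subsection{Analysis of Bob's Strategy}

\begin{theorem}\label{thm:strategy}
If $n\le h^2$, then Protocol 1 brings some bundle to height at least $h$ within $n$ rounds, however Eve plays. It uses at most $4402\,S+\log_2h$ coins.
\end{theorem}

\begin{proof}
The number of coins is $2R+m+1\le4400S+\log_2h+4$, which is within the stated bound because $S\ge2$.

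Suppose for contradiction that every bundle stays below height $h$ up to and including time $n$. Then all distances are positive. Pairs have integer heights, so their distances are at least $2L-1\ge L>r_{-1}$. In particular, no promotion occurs when $\ell=0$, and the protocol is well defined. We also have the following invariant:
\begin{equation}\label{eq:inv}
\text{at the start of each round, every runner has distance at least }r_{\ell-1}.
\end{equation}
It holds initially because $H>r_{J-1}$, and Step 3 restores it after each round.

When $q$ rounds remain, define the potential
\[
\Phi=\sum_{\text{runners }u}w_q(x_u)\;-\;\sum_{j=\ell}^J\alpha_j\,(H-z_j),
\]
where $x_u$ is the height of runner $u$ and $z_j$ is the height of the counterweight of level $j$. It changes in two ways, through moves and through promotions, and we bound these separately.

\begin{claim}\label{clm:moves}
The moves of all $n$ rounds together decrease $\Phi$ by at most $6$.
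\end{claim}

\begin{proof}
Fix a round. By~\eqref{eq:inv} and Lemma~\ref{lem:decay}, all the slopes lie between $0$ and $3L/r_{\ell-1}^2=\alpha_\ell$. An alternating sum of a nonincreasing nonnegative sequence lies between $0$ and its first term. So $|I|\le\alpha_\ell$ after Step 1.

Suppose that $|I|\le\alpha_j$ when Step 2 reaches a level $j<J$. Then $-I/\alpha_j$ is within $\frac12$ of one of $-1,0,1$, so afterwards $|I|\le\alpha_j/2=\alpha_{j+1}$. By induction, $|I|\le\alpha_J$ when Step 2 reaches level $J$. That counterweight has order $m$, so the final value satisfies $|I|\le2^{-m}\alpha_J$.

By~\eqref{eq:step}, Eve's choice of $\eps$ changes $\Phi$ by exactly $\eps$ times this final value of $I$. Since $r_J\ge H\ge h$ and $2^m\ge h$, the total loss is at most
\[
n\cdot2^{-m}\alpha_J\le\frac{6nL}{h^3}\le6,
\]
where we used $n\le h^2$ and $L\le h$.
\end{proof}

\begin{claim}\label{clm:promotions}
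A promotion to level $j$ decreases $\Phi$ by at most $8\cdot2^{-j/2}$.
\end{claim}

\begin{proof}
Let $\rho$ be the distance of the promoted runner. The promotion rule gives $\rho<r_j$, so the new counterweight term costs at most $\alpha_jr_j=6\cdot2^{-j/2}$.

Bob also loses the weight of this runner. At the start of the current round, $\ell$ was at least $j+1$, so by~\eqref{eq:inv} the runner had distance at least $r_j$. It has moved by $1$ since then, and hence $\rho\ge\max\{1,r_j-1\}\ge r_j/2$. By Lemma~\ref{lem:decay}, its weight is at most $2L/r_j=2\cdot2^{-j/2}$.
\end{proof}

At the start of the game, the counterweight of level $J$ costs $\alpha_JH\le\alpha_Jr_J=6\cdot2^{-J/2}$. Each level $0\le j<J$ is filled at most once. By Lemma~\ref{lem:window} and Claims~\ref{clm:moves} and~\ref{clm:promotions}, the final potential satisfies
\[
\Phi\;\ge\;\frac R{64S}-6-8\sum_{j\ge0}2^{-j/2}\;>\;\frac{2200}{64}-6-28\;>\;0.
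\]
On the other hand, every runner finishes below $h$, hence outside $T$, and so has weight $0$. Every counterweight has positive distance. Thus $\Phi\le0$ at the end of the game, a contradiction.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:main}}\label{sec:conclude}

The lower bound is Lemma~\ref{lem:lower}. If $n\le h^2$, the upper bound follows from Theorem~\ref{thm:strategy} and Claim~\ref{clm:freeze}.

If $n>h^2$, Bob runs Protocol 1 with the same $h$ and the shorter length $n'=h^2$, which has the same parity as $h$. The corresponding radius is $k'=(h^2-h)/2$, and $S(n',k')\le e^{2A}$ by~\eqref{eq:tails}. So with at most $4402e^{2A}+\log_2h$ coins, he brings a bundle to height at least $h$ within $n'$ rounds. By Claim~\ref{clm:freeze}, he then wins the $n$-round game. In both cases we may take $C=4402e^{2A}$. \qed

\section{Mistake Bounds and Online Discrepancy}\label{sec:apps}

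In this section, we translate Theorem~\ref{thm:main} into bounds for a given number of experts or sets. Let $N_0=\lceil Ce^{2A}\rceil$. By Theorem~\ref{thm:main} and~\eqref{eq:tails},
\begin{equation}\label{eq:small}
K(n,k)\le N_0+\log_2h\qquad\text{whenever }h^2\le n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:experts}}

Lemmas~\ref{lem:equiv} and~\ref{lem:lower} give $M(N,k)\le\min\{D(N,k),\,2k+2^{N-1}\}$. It remains to prove the two lower bounds.

\paragraph{Few experts.}
Let $N\le\frac12\log_2k$. If $N<N_0$, the bound $M(N,k)\ge2k+1$ suffices. Otherwise, take $h=2^{N-N_0}$ and $n=2k+h$. Then $h^2\le k\le n$, so $K(n,k)\le N$ by~\eqref{eq:small}. Hence $M(N,k)\ge2k+2^{N-N_0}$.

\paragraph{Many experts.}
Let $N\ge(\frac12+\delta)\log_2k$. We may assume that $N$ is large in terms of $\delta$, since otherwise $k$ and $D(N,k)$ are both $O_\delta(1)$. Put $B=C(1+2\delta)/\delta$, and let $n$ be the largest integer with $S(n,k)\le N/B$. As $S(2k+1,k)=2$, we have $h=n-2k\ge1$.

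We first show that $M(N,k)\ge n$. By~\eqref{eq:tails}, $h^2\le2(2k+h)\ln N$, which implies $h\le4\sqrt k\ln N$. Theorem~\ref{thm:main} now gives
\[
K(n,k)\le\frac{\delta N}{1+2\delta}+\frac12\log_2k+\log_2(4\ln N)\le\frac{1+\delta}{1+2\delta}\,N+\log_2(4\ln N)\le N.
\]

Next, we show that $D(N,k)$ is not much larger than $n$. For $t>2k$, Pascal's rule gives $\sum_{i\le k}\binom{t+1}i=2\sum_{i\le k}\binom ti-\binom tk$. Together with~\eqref{eq:hazard}, this yields
\[
\frac{S(t+1,k)}{S(t,k)}\ge1+\frac{t-2k}{2t}.
\]
The right side increases with $t$. Since $S(n+1,k)>N/B$, it follows that
\[
D(N,k)\le n+O_\delta\!\left(\frac{n+1}{h+1}\right)=n+O_\delta\!\left(1+\frac{2k}{h+1}\right).
\]
Finally, the upper bound in~\eqref{eq:tails} and $S(n+1,k)>N/B$ show that $(h+1)^2\ge\frac{(n+1)\ln N}{2A}\ge\frac{k\ln N}A$ for large $N$. Thus $\frac{2k}{h+1}=O(\sqrt{k/\log N})$, as required. \qed

\subsection{Online Discrepancy of Set Systems}

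Suppose that $n$ elements arrive one at a time. For each, an adaptive adversary announces which of $N$ sets contain it, and an algorithm immediately colors it $+1$ or $-1$. Let $d_i$ be the final sum of the colors in set $i$, and let $\Delta(N,n)$ be the best bound on $\max_i|d_i|$ that an algorithm can guarantee.

\begin{corollary}\label{cor:disc}
Let $2\le N\le2^n$ and $\delta>0$. If $N\le\frac12\log_2n$, then $\Delta(N,n)=\Theta(2^N)$. If $N\ge(\frac12+\delta)\log_2n$, then $\Delta(N,n)=\Theta_\delta(\sqrt{n\log N})$.
\end{corollary}

\begin{proof}
Alternating colors among the elements with the same membership pattern gives $\Delta\le2^{N-1}$. The bound $\Delta=O(\sqrt{n\log N})$ is due to Spencer~\cite{Spe77}.

For the lower bounds, note that $\Delta\ge1$, so we may assume that $N$ is large (in terms of $\delta$ in the second case). The adversary plays as Bob with $N-1$ coins and treats each color as Eve's choice. An element is placed in set $i<N$ when coin $i$ has sign $+1$, and every element is placed in set $N$. The final height of coin $i$ is then $2d_i-d_N$. So $\Delta\ge h/3$ whenever $K(n,\frac{n-h}2)\le N-1$.

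In the first case, let $h$ be the largest integer of the parity of $n$ that is at most $2^{N-N_0-1}$. Then $K\le N-1$ by~\eqref{eq:small}.

In the second case, let $h$ be the largest integer of the parity of $n$ that is at most $c\sqrt{n\ln N}$, where $c=\min\{1,(2A)^{-1/2}\}$. Since $\ln N\le n$ and $N$ is large, we have $1\le h\le n$. By~\eqref{eq:tails}, $S\le e^A\sqrt N$, and Theorem~\ref{thm:main} gives
\[
K\le Ce^A\sqrt N+\frac N{1+2\delta}+\log_2\ln N\le N-1.\qedhere
\]
\end{proof}

\end{document}
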